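\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\hv}{h^\vee}
\newcommand{\Bun}{\mathcal Bun_{\mathcal G}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Det}{Det}
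\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Hitchin and WZW connections for parahoric torsors]{The Hitchin and WZW connections for parahoric torsors in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gc$ be a parahoric group scheme, generically simple and simply connected but not necessarily split, on a family of smooth pointed curves of any genus. We show that a line bundle with nonzero sections on the moduli stack of $\Gc$-torsors carries exactly one projective heat operator. Its symbol is the Hitchin symbol, and it induces the WZW/TUY connection on twisted conformal blocks. No other projective connection on nonabelian theta functions is induced by differential operators on the stack, whatever their order. This extends the comparison theorems of Laszlo, of Biswas--Mukhopadhyay--Wentworth and of Baier--Bolognesi--Martens--Pauly.
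\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tsuchiya--Ueno--Yamada \cite{TUY} attached a vector bundle of \emph{conformal blocks} to a family of pointed curves and a collection of integrable representations of an affine Lie algebra of level $\ell$. From the Sugawara construction they obtained a flat projective connection on it, the \emph{WZW/TUY connection}. Damiolini \cite{Dam} and Hong--Kumar \cite{HK} extended the bundle and the connection to the twisted setting, in which a finite group acts on both the curve and the Lie algebra.

The geometric counterpart of the twisted theory is the moduli stack $\Bun$ of torsors under a parahoric Bruhat--Tits group scheme \cite{PR2,Hei}. Principal bundles, parabolic bundles, equivariant bundles and anti-invariant bundles are all special cases. Sections of line bundles on $\Bun$ are called \emph{nonabelian theta functions}. Uniformization identifies them with conformal blocks. This is due to \cite{BL,Fal94,KNR,Pau,LS} for principal and parabolic bundles, and to Hong--Kumar \cite{HK} and Damiolini--Hong \cite{DH2} in general.

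Hitchin \cite{Hit} constructed a projective connection on theta functions directly. In the language of van Geemen--de Jong \cite{vGdJ}, it comes from a projective heat operator whose symbol is a multiple of the quadratic part of the Hitchin map. Laszlo \cite{Las} proved that, for principal bundles, it is the WZW/TUY connection. Biswas--Mukhopadhyay--Wentworth constructed the heat operator for parabolic $G$-bundles \cite{BMW1} and extended Laszlo's theorem to it \cite[Theorem 1.1]{BMW2}. They assume that the weights avoid the affine wall of the alcove, and that the associated orbifold curve has genus at least two (at least three for some groups of small rank). This leads to three questions.
\begin{enumerate}
\item Does a projective heat operator exist for every parahoric group scheme, for all weights and in every genus?
\item Does it induce the twisted WZW/TUY connection?
\item Can differential operators induce any other connection?
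\end{enumerate}

The parahoric case is raised in the introduction of \cite{BMW1}, which lists the properties of the Hitchin fibration that the method there would need. Baier--Bolognesi--Martens--Pauly \cite{BBMP} answered (1) and (2) for anti-invariant $\mathrm{SL}_r$-bundles on \'etale double covers, and they state the expectation that the connection exists for general parahoric group schemes. For parabolic vector bundles see also Ouaras \cite{Oua}, and for a comparison in genus zero see Andersen--Henke \cite{AH}. Question (3) has a negative answer for principal bundles in genus at least two, by the work of Beilinson--Drinfeld \cite{BD}; see \cite[\S5.2]{BZF}.

We answer all three questions. Throughout, parahoric group schemes are generically simple and simply connected, and $\hv$ is the dual Coxeter number of the split form. Differential operators on stacks are those of \cite{BD}, and we identify two of them if they agree on a dense open substack.

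\begin{theorem}[{\sc Main Theorem}]\label{thm:main}
Let $\Gc$ be a family of parahoric group schemes on a family $\mathcal C\to S$ of smooth pointed curves of any genus, with $S$ smooth and connected. Let $\pi:\Bun\to S$ be the moduli stack of torsors, and let $\Lc$ be a line bundle of level $\ell$ on it with $\pi_*\Lc\neq0$.
\begin{enumerate}
\item There is exactly one projective heat operator $v\mapsto H_v$ on $\Lc$. It is flat, and the symbol of $H_v$ is the function
\begin{equation}\label{eq:symbol}
\phi\longmapsto\frac{1}{2(\ell+\hv)}\,\big\langle KS(v),\,\kappa(\phi,\phi)\big\rangle
\end{equation}
of the Higgs field $\phi$. Here $KS$ is the Kodaira--Spencer map of the pointed curve and $\kappa$ is the normalized Killing form.
\item The uniformization isomorphism $\mathbb P\pi_*\Lc\to\mathbb P\mathcal V^\dagger_{\vec\lambda}$ with the bundle of twisted conformal blocks is flat for the connection induced by $H$ and the WZW/TUY connection.
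\item Every differential operator on $\Lc$, of any order, that satisfies the Leibniz rule along a vector field $v$ on $S$ differs from $H_v$ by a function on $S$.
\end{enumerate}
\end{theorem}

The heat operators of \cite{BMW1,BBMP} live on loci of stable bundles, where they are determined by the symbol \eqref{eq:symbol}. They are therefore restrictions of $H$, and Theorem \ref{thm:main} contains the comparison theorems of \cite{BMW2,BBMP}. Outside low genus, the stronger uniqueness in (3) also holds on moduli spaces.

\begin{theorem}\label{thm:open}
Let $g$ be the genus of the curves and $b$ the number of points at which $\Gc$ is not reductive. Assume that
\begin{equation}\label{eq:range}
g\geq3,\quad\text{or}\quad g=2\text{ and }(G,b)\neq(\mathrm{SL}_2,0),\quad\text{or}\quad b\geq2\dim G+4,
\end{equation}
where $G$ is the split form. Then Theorem \ref{thm:main} remains true on every open substack of $\Bun$ whose complement has codimension at least two in each fibre.
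\end{theorem}

We do not claim that \eqref{eq:range} is optimal, but some restriction is necessary in Theorem \ref{thm:open} (Remark \ref{rem:sharp}).

We obtain $H$ from the Sugawara tensor, following Laszlo \cite{Las} and Ben-Zvi--Frenkel \cite{BZF}. The main work is to show that $H$ is intrinsic. This follows from Theorem \ref{thm:rigid}: on a single curve, every global differential operator of noncritical level is constant. The guiding principle, familiar from \cite{Hit,Fal93}, is that a nonzero vector field on an abelian variety does not lift to an ample line bundle. The usual way to apply it needs a description of the Hitchin fibration and codimension estimates. In low genus the estimates are false, the cotangent stack can be reducible, and every torsor can have infinitely many automorphisms. We replace these inputs by two results.
\begin{itemize}
\item The principal and subprincipal symbols of a global operator extend to the smooth part of the main component of the cotangent stack (Proposition \ref{prop:extend}).
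\item A very general point of this smooth part lies on a Lagrangian image of an abelian variety that stays inside the smooth part (Proposition \ref{prop:orbit}).
\end{itemize}
Neither result uses stability or the structure of the Hitchin base.

\medskip
\paragraph{\bf Applications}
By Theorem \ref{thm:main}, the WZW/TUY connection depends only on the morphism $\Bun\to S$ and the line bundle $\Lc$. Thus every isomorphism between two such pairs over $S$ induces a projectively flat isomorphism of conformal blocks. In genus zero we obtain a geometric characterization of the Knizhnik--Zamolodchikov (KZ) connection, for any number of points, all dominant weights and all noncritical integer levels (Corollary \ref{cor:KZ}).

\medskip
Sections \ref{sec:blocks} and \ref{sec:sugawara} review twisted conformal blocks and their connection. Section \ref{sec:heat} treats differential operators on a general smooth stack. Section \ref{sec:hitchin} proves that global operators are constant, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:applications} contains the proof of Theorem \ref{thm:open} and the application to the KZ equation. Two appendices collect what we use about parahoric torsors and uniformization.

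\section{Twisted conformal blocks}\label{sec:blocks}

We work over $\C$ and follow \cite{HK}. Let $G$ be a simple, simply connected group with Lie algebra $\g$. Let $\kappa$ be the invariant form for which long roots have square length $2$. Fix a Borel subalgebra $\mathfrak t\oplus\mathfrak n$ of $\g$.

\subsection{Twisted affine Lie algebras}

Let $\Gamma$ be a finite group acting on $G$. Let $\widehat{\mathcal C}\to S$ be a family of smooth connected projective curves, with an action of $\Gamma$ over $S$ that is faithful on each fibre, and put $\mathcal C=\widehat{\mathcal C}/\Gamma$. Let $p_1,\dots,p_n$ be disjoint sections of $\mathcal C$ whose union contains the branch locus. We write $\mathcal C^\circ$ for their complement and $\widehat{\mathcal C}^\circ$ for its preimage.

Our statements are \'etale local on $S$. So we assume that $S$ is affine, that $n\geq1$, and that $p_i$ lifts to a section of $\widehat{\mathcal C}$, with stabilizer $\Gamma_i$. We choose a formal coordinate $t_i$ along this lift that is an eigenvector for $\Gamma_i$. Then $z_i=t_i^{|\Gamma_i|}$ is a coordinate along $p_i$. Put
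$$L_i=G(\C((t_i)))^{\Gamma_i},\qquad L=\prod_iL_i,\qquad\mathfrak l_S=\bigoplus_i\big(\g\otimes\Oc_S((t_i))\big)^{\Gamma_i}.$$
The affine Lie algebra $\gh_S=\mathfrak l_S\oplus\Oc_S\,c$ is the central extension with cocycle
$$(X,Y)\longmapsto\sum_i\Res_{z_i=0}\kappa(dX,Y).$$
We write $\mathfrak l=\bigoplus\mathfrak l_i$ and $\gh$ for the versions with coefficients in $\C$. A module has level $\ell$ if $c$ acts by $\ell$. It is \emph{smooth} if each vector is killed by all elements that vanish to sufficiently high order.

\subsection{The sheaf of conformal blocks}

By the residue theorem, $\g_{\rm out}=(\g\otimes\Oc(\widehat{\mathcal C}^\circ))^\Gamma$ is a subalgebra of $\gh_S$. Let $\mathcal H_{\vec\lambda}=\bigotimes_i\mathcal H_{\lambda_i}$ be a product of irreducible integrable highest weight modules of level $\ell$. The sheaf $\mathcal V^\dagger_{\vec\lambda}$ of \emph{twisted conformal blocks} consists of the $\g_{\rm out}$-invariant $\Oc_S$-linear maps $\mathcal H_{\vec\lambda}\otimes\Oc_S\to\Oc_S$. It is locally free of finite rank \cite[Theorem C]{HK}. For $\Gamma=1$ it is the sheaf of \cite{TUY}.

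\section{The Sugawara construction and the WZW/TUY connection}\label{sec:sugawara}

Fix $i$ and write $z=z_i$. Let $(J_a)$ be a homogeneous topological basis of $\mathfrak l_i$, and let $(J^a)$ be the dual basis for $\Res\kappa(X,Y)\,dz/z$. On smooth modules of level $\ell\neq-\hv$ one has the Sugawara operators
\begin{equation}\label{eq:sug}
\mathsf L_k=\frac1{2(\ell+\hv)}\sum_a:\!J_a\,(z^kJ^a)\!:\,+\,Y_k,\qquad[\mathsf L_k,X]=-z^{k+1}\partial_zX.
\end{equation}
Here $Y_k\in\gh$ is a correction of degree $k$ in $z$, whose value we do not need; see \cite{KW} and \cite[\S6]{HK}. For $l=(l_i\partial_{z_i})_i$ with $l_i=\sum_kl_{i,k}z_i^{k+1}\in\Oc_S((z_i))$, put $T[l]=\sum_{i,k}l_{i,k}\mathsf L_k^{(i)}$. Then $[T[l],X]=-l(X)$.

Let $v$ be a vector field on $S$. Since $\mathcal C^\circ$ is affine, $v$ lifts to a vector field $\tilde v$ on $\mathcal C^\circ$, and then to an invariant vector field on $\widehat{\mathcal C}^\circ$. In the formal coordinates,
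\begin{equation}\label{eq:lift}
\tilde v=v+l,
\end{equation}
where $v$ acts on the coefficients of Laurent series. The cocycle $l$ represents $KS(v)\in H^1(\mathcal C,T_{\mathcal C/S}(-\sum p_i))$; this fixes our sign for $KS$. Residues do not depend on coordinates, so $\tilde v$ acts on $\gh_S$ as a derivation. The formula
\begin{equation}\label{eq:wzw}
(\nabla_v\psi)(\Phi)=v\big(\psi(\Phi)\big)+\psi\big(T[l]\Phi\big),\qquad\Phi\in\mathcal H_{\vec\lambda},
\end{equation}
defines an operator on $\mathcal V^\dagger_{\vec\lambda}$. Modulo $\Oc_S$, these operators form the WZW/TUY connection \cite{TUY}, \cite[\S7]{HK}.

\section{Heat operators on stacks}\label{sec:heat}

\subsection{Differential operators}

Let $\Yc$ be a smooth connected algebraic stack with affine diagonal, and let $\Lc$ be a line bundle on it. For a smooth chart $U\to\Yc$, the vector bundle $A=T_{U/\Yc}$ acts on $\Lc_U$ by first order operators. Let $\Dc_U$ be the sheaf of differential operators on $\Lc_U$.

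Following \cite[\S1.1]{BD}, a \emph{differential operator on $\Lc$} is a compatible system of sections of the sheaves $\Dc_U/\Dc_UA$. Its local representatives $D_U$ satisfy $AD_U\subset\Dc_UA$. These operators form an algebra, which acts on sections of $\Lc$. If $\Yc$ is the quotient of $U$ by a group, every invariant operator on $U$ defines one. Two operators that agree on a dense open substack act in the same way on sections, and \emph{we identify them}.

\begin{definition}
Let $\Yc\to S$ be smooth and let $v$ be a vector field on $S$. An operator \emph{lies over $v$} if it has local representatives satisfying the Leibniz rule $[D_U,f]=v(f)$ for $f\in\Oc_S$. It is a \emph{heat operator} if these can be chosen of order at most two. A \emph{projective heat operator} assigns to each $v$, in an $\Oc_S$-linear way, a heat operator over $v$ modulo $\Oc_S$. It is \emph{flat} if it preserves brackets.
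\end{definition}

For schemes this is the notion of \cite{vGdJ}. Locally, $\Dc_U$ is a free right module over $\Dc_{U/S}$ with a basis containing $1$. So an operator over $v=0$ is a system of sections of $\Dc_{U/S}/\Dc_{U/S}A$, and it can be restricted to the fibres. For the rest of this section $S$ is a point.

Let $\Yc^\circ\subset\Yc$ be the open substack on which the automorphism groups have their minimal dimension $a$, and let $U^\circ$ be its preimage in $U$. Over $U^\circ$, the image of $A$ in $T_U$ is a regular foliation. The kernel of $A\to T_U$ acts on $\Lc$ by functions. If this action is nonzero, every operator vanishes on a dense open substack, and $\Lc$ has no nonzero section on any open substack. So \emph{we assume that it is zero}.

Near a point of $U^\circ$ we can then choose analytic coordinates $(x,y)$ and a frame of $\Lc$ in which $A$ acts through the span of the $\partial_{y_j}$. We call these \emph{adapted}. In adapted coordinates an operator $D$ has a unique representative $D(x,\partial_x)$. This defines its order and its symbol on $\Yc^\circ$.

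\subsection{The main component of the cotangent stack}

The cotangent stack $T^*\Yc$ has charts $Z=\mu^{-1}(0)$, where $\mu:T^*U\to A^*$ is dual to $A\to T_U$. At $z\in Z$, the differential $d\mu$ is the transpose of the infinitesimal action of $A$. The kernel of this action is $\mathfrak a_z=\Lie\Aut(z)$. Hence
\begin{equation}\label{eq:tangent}
T_zZ=(A\cdot z)^\perp,\qquad\dim T_zZ=2\dim U-\rk A+\dim\mathfrak a_z.
\end{equation}
Over $U^\circ$, the scheme $Z$ is a vector bundle, of total dimension $2\dim U-\rk A+a$.

Let $\mathcal X$ be the connected component of the smooth locus of $T^*\Yc$ that contains $T^*\Yc^\circ$, and let $Z^\circ\subset Z$ be its preimage. By \eqref{eq:tangent},
\begin{equation}\label{eq:X}
\mathcal X=\{z\in\overline{T^*\Yc^\circ}\ :\ \dim\Aut(z)=a\}.
\end{equation}
The spaces $\mathfrak a_z$ form a vector bundle $\mathfrak a$ on $\mathcal X$. The identity components of the groups $\Aut(z)$ form a smooth group scheme, because they have constant dimension over a reduced base \cite[VI$_{\rm B}$, 4.4]{SGA3}. Rigidifying along it \cite[Theorem A.1]{AOV} gives a gerbe
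$$\mathcal X\longrightarrow\Mc$$
over a smooth connected Deligne--Mumford stack, which need not be separated. The map $Z^\circ\to\Mc$ is smooth, with relative tangent bundle $A/\mathfrak a$. By \eqref{eq:tangent}, the canonical two-form of $T^*U$ descends to a symplectic form $\omega$ on $\Mc$. We write $X_f$ for the Hamiltonian vector field of a function $f$.

Let $K_\Yc$ be the line bundle given on charts by $K_U\otimes\det A$, and put
\begin{equation}\label{eq:N}
\Nc=\Lc^2\otimes K_\Yc^{-1}\otimes\det\mathfrak a.
\end{equation}
Over $U^\circ$ this is $\Lc^2\otimes\det(T_U/A)$, on which $\mathfrak a$ acts trivially. By density, $\Nc$ descends to $\Mc$. Since $\omega$ trivializes $K_\Mc$, we have $K_{Z^\circ}=\det(A/\mathfrak a)^{-1}$, and therefore
\begin{equation}\label{eq:NZ}
\Nc|_{Z^\circ}=\Lc^2\otimes K_U^{-1}\otimes K_{Z^\circ}.
\end{equation}

\subsection{Extension of symbols}

Let $Q$ be a differential or microdifferential operator of order $m$ on a line bundle $\Lc$ over a manifold. In coordinates and a frame, let $q+q_{m-1}+\cdots$ be its total symbol. Put
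$$X_q=\sum_j\big(\partial_{\xi_j}q\,\partial_{x_j}-\partial_{x_j}q\,\partial_{\xi_j}\big),\qquad\operatorname{sub}(Q)=q_{m-1}-\frac12\sum_j\partial_{x_j}\partial_{\xi_j}q.$$
The subprincipal symbol is intrinsic for operators on half-densities \cite{Kas}, and multiplying the frame by $u$ adds $X_q(u)/u$ to it. Hence
$$X_q+2\operatorname{sub}(Q)$$
is an intrinsic lift of $X_q$ to the pullback of $\Lc^2\otimes K^{-1}$ to the cotangent bundle.

Let $D$ be an operator on our stack, with order $m$ and symbol $f$ on $\Yc^\circ$. Applying this construction to $D(x,\partial_x)$ gives a lift $\widetilde X_D$ of $X_f$ to $\Nc$. Both $f$ and $\widetilde X_D$ are defined on the image of $T^*\Yc^\circ$ in $\Mc$, whose complement may contain divisors.

\begin{proposition}\label{prop:extend}
If $D$ is defined on all of $\Yc$, then $f$ and $\widetilde X_D$ extend regularly to $\Mc$.
\end{proposition}

The proof uses the transport operator along an involutive submanifold, a standard tool of microlocal analysis; compare \cite{KO}.

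\begin{proof}
It suffices to extend the pullbacks holomorphically near each $z\in Z^\circ$. If $z$ is on the zero section, it lies over $U^\circ$ by \eqref{eq:X}, and there is nothing to prove. Otherwise let $\mathcal E$ be the ring of germs at $z$ of microdifferential operators on $\Lc_U$, and let $D_U$ represent $D$.

Let $Q\in D_U+\mathcal EA$. The points over $U^\circ$ are dense in $Z^\circ$. Near such a point, use adapted coordinates $(x,y)$ with dual coordinates $(\xi,\eta)$. Then $Z=\{\eta=0\}$ and $Q=D(x,\partial_x)+\sum B_j\partial_{y_j}$. Thus
\begin{equation}\label{eq:total}
\text{the total symbols of $Q$ and of $D(x,\partial_x)$ agree on $\{\eta=0\}$.}
\end{equation}
If $Q$ has order greater than $m$, its principal symbol therefore vanishes on $Z$ near $z$. As $Z$ is reduced at $z$, this symbol is a combination of the components of $\mu$ with homogeneous coefficients. So we can lower the order of $Q$ by subtracting an element of $\mathcal EA$. After finitely many steps $Q$ has order $m$. If $q$ is its principal symbol, then $q|_Z$ extends $f$.

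In adapted coordinates, \eqref{eq:total} gives $q=f(x,\xi)+\sum b_j\eta_j$. On $Z$ we obtain
$$X_q=X_f+\sum_jb_j\partial_{y_j},\qquad2\operatorname{sub}(Q)=2\operatorname{sub}(D)-\sum_j\partial_{y_j}b_j.$$
By density, $X_q$ is tangent to $Z$ near $z$, so it acts on $K_Z$ by Lie derivative. Combine this action with $X_q+2\operatorname{sub}(Q)$. By \eqref{eq:NZ}, the result is a lift of $X_q|_Z$ to $\Nc$, holomorphic near $z$.

The divergence of $X_q|_Z$ for the volume form $dx\,d\xi\,dy$ is $\sum\partial_{y_j}b_j$. So in the adapted frame of $\Nc$, which is pulled back from $\Mc$, the lift equals
$$X_f+2\operatorname{sub}(D)+\sum_jb_j\partial_{y_j}.$$
The pullback to $Z^\circ$ of the Atiyah algebra of $\Nc$ is the Atiyah algebra of $\Nc|_{Z^\circ}$ modulo the vector fields tangent to the fibres of $Z^\circ\to\Mc$. In this quotient the last sum vanishes. Hence our lift extends $\widetilde X_D$.
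\end{proof}

\section{The parahoric Hitchin system and global differential operators}\label{sec:hitchin}

In this section $S$ is a point, $C$ is the curve, and $\Yc=\Bun$.

\begin{theorem}\label{thm:rigid}
If $\Lc$ has level $\ell\neq-\hv$, then every differential operator on $\Lc$ over $\Bun$ is a constant.
\end{theorem}

\subsection{Higgs fields}

We use the Galois cover $X\to C$ of Appendix \ref{app:torsors}. A point of $T^*\Yc$ is a torsor $E$ together with an invariant Higgs field $\phi\in H^0(X,\ad E_X\otimes K_X)$. Let $h(\phi)\in\bigoplus_jH^0(X,K_X^{d_j})$ be the value on $\phi$ of a set of generators of the invariant polynomials.

The deformation complex of $(E,\phi)$ is
$$[\,\cdot\,,\phi]:\ad E\longrightarrow(\ad E)^*\otimes K_C.$$
Let $\mathfrak c$ be its kernel. Then $\Lie\Aut(E,\phi)=H^0(\mathfrak c)$, and $H^1(\mathfrak c)$ is a subspace of the tangent space $\mathbb H^1$. The form $\omega$ is the Serre duality pairing on $\mathbb H^1$, by \cite{BR} applied on $X$.

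In a trivialization at the generic point, a tangent vector $w$ changes $\phi$ by some $\dot\phi$. This is well defined modulo $[\,\cdot\,,\phi]$. If $u\in H^1(\mathfrak c)$ is represented by principal parts, then, up to a fixed sign,
\begin{equation}\label{eq:pairing}
\omega(u,w)=\sum_{p\in C}\Res_p\kappa(u,\dot\phi).
\end{equation}
In particular $H^1(\mathfrak c)$ is isotropic.

The next lemma is proved by the argument that Faltings \cite{Fal93} and Ginzburg \cite{Gin} use for the nilpotent cone; see also \cite{BKV}.

\begin{lemma}\label{lem:isotropic}
Let $B\to T^*\Yc$ be a morphism from a smooth variety on which $h$ is constant. Then the canonical two-form pulls back to zero.
\end{lemma}

\begin{proof}
We may replace $B$ by a variety that is \'etale over it. Choose a finite cover $\Sigma\to X$ and a holomorphic $\mathfrak t$-valued one-form $\alpha$ on $\Sigma$ with the given invariants. Let $k$ be an algebraic closure of $\C(B)$.

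Over the field $k(\Sigma)$, the trivializations that carry the semisimple part of $\phi$ to $\alpha$ form a torsor under the centralizer of $\alpha$. This centralizer is a split Levi subgroup, so the torsor is trivial by Steinberg's theorem \cite{St}. Conjugating within the Levi subgroup, we put the nilpotent part of $\phi$ in $\mathfrak n$.

We obtain a reduction to the Borel subgroup in which $\phi\equiv\alpha$ modulo $\mathfrak n$. It extends over $\Sigma_k$, because the flag variety is complete. After replacing $B$, it is defined over $B\times\Sigma$. Let $T$ be the maximal torus, and let $\tau:B\to X_*(T)\otimes\operatorname{Pic}(\Sigma)$ classify the induced $T$-bundle. Since $\mathfrak n$ is orthogonal to $\mathfrak t\oplus\mathfrak n$, the tautological one-form on $B$ is
$$\deg(\Sigma/C)^{-1}\langle\alpha,d\tau\rangle.$$
This is the pullback of a translation-invariant form, so it is closed.
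\end{proof}

\subsection{Abelian varieties in the main component}

A holomorphic map to $\Mc$ is given locally by holomorphic maps to \'etale charts. Vector bundles and their Atiyah sequences pull back along such maps. When $g\geq2$, the following result is closely related to the complete integrability proved in \cite{BKV}.

\begin{proposition}\label{prop:orbit}
For a Zariski dense set of points $x\in\Mc$ there are an abelian variety $J$, a holomorphic map $j:J\to\Mc$ with $j(0)=x$, and an invariant semipositive $(1,1)$-form $\Theta$ on $J$, with the following properties.
\begin{enumerate}
\item At every point of $J$, the image of $dj$ is Lagrangian.
\item The kernel of $dj$ is the same subspace of $\Lie J$ at every point, and it contains the null space of $\Theta$.
\item $c_1(j^*\Nc)=(\ell+\hv)[\Theta]$ in $H^2(J,\mathbb R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k\subset\C$ be a countable algebraically closed field over which $X\to C$ and $\Gc$ are defined. Let $B\to\mathcal X$ be a connected smooth chart defined over $k$. Take a point of $B(\C)$ lying over the generic point of $B_k$; such points are Zariski dense. Let $x=(E,\phi)$ be its image. Every tangent vector to $B$ at this point is induced by a derivation $\partial$ of $\C$ over $k$.

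Let $T_\phi$ be the connected centre of the centralizer of the semisimple part of $\phi$. It is a torus in the generic fibre of the group scheme $\underline{\Aut}(E)$. Choose a Galois cover $\nu:\Sigma\to C$ that factors through $X$, with group $W$, and a trivialization at its generic point in which the Jordan decomposition is
$$\phi=\alpha+\phi_n,\qquad\alpha\text{ with values in }\mathfrak t,\quad\phi_n\text{ with values in }\mathfrak n.$$
Then $T_\phi$ becomes a subtorus of $T$. Let $\Lambda$ be its cocharacter lattice, with the Galois action of $W$, and let $\mathfrak z=\Lambda\otimes\C$. The form $\alpha$ has values in $\mathfrak z$.

For $w\in T_x\Mc$, let $\beta(w)$ be the orthogonal projection of $\dot\phi$ to $\Lie T_\phi$. This is well defined because $\Lie T_\phi$ commutes with $\phi$. We regard $\beta(w)$ as a $W$-invariant rational $\mathfrak z$-valued one-form on $\Sigma$.

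\smallskip
\emph{Step 1: $\beta(w)$ is holomorphic.}
Let $w$ be induced by $\partial$. Extend $\partial$ to $\C(X)$ so that it kills $k(X)$, and then to the finite extension $\C(\Sigma)$. Let it act on one-forms by $\partial(u\,dz)=(\partial u)\,dz$ for $z\in k(X)$. The deformation $w$ is the base change of $(E,\phi)$ by $1+\epsilon\partial$. Transporting the trivialization in the same way gives $\dot\phi=\partial\alpha+\partial\phi_n$. The subspaces $\mathfrak z$ and $\mathfrak n$ are orthogonal and defined over $\mathbb Q$, so
\begin{equation}\label{eq:beta}
\beta(w)=\partial\alpha.
\end{equation}
Let $y\in\Sigma$. Choose $z\in k(X)$ that is regular and \'etale at the image of $y$, and write $\alpha=u\,dz$. Then $u$ is regular at $y$, since its invariant polynomials are. As $\Sigma$ is smooth, $\partial|_\C$ extends to a derivation $\partial'$ of $\Oc_{\Sigma,y}$. The difference $\partial'-\partial$ is $\C$-linear, so it equals $(\partial'z)\,d/dz$. Therefore
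$$\partial\alpha=(\partial'u)\,dz-(\partial'z)\,du,$$
which is regular at $y$.

\smallskip
\emph{Step 2: $\ker\beta$ is isotropic.}
If $\partial\alpha=0$, then $\partial$ kills $h(\phi)=h(\alpha)$. So by \eqref{eq:beta}, every vector in $\ker\beta$ lifts to the kernel of $dh$ on $B$. By generic smoothness, the fibre of $h|_B$ is smooth at our point, with tangent space $\ker dh$. Now apply Lemma \ref{lem:isotropic}.

\smallskip
\emph{Step 3: the orbit of a generalized Jacobian.}
Let $\mathfrak d>0$ be a divisor on $C$ and put $\mathfrak m=\nu^*\mathfrak d$. Let $\mathcal T$ be the smooth group scheme on $C$ of sections of $\nu_*(\Lambda\otimes\mathbb G_m)$ congruent to $1$ modulo $\mathfrak m$. The norm $\Nm(t)=\prod_{\gamma\in W}\gamma(t)$ maps its generic fibre to $T_\phi$.

A homomorphism of generic fibres is regular away from finitely many points. At those points it sends a sufficiently deep congruence subgroup into any prescribed one. So for large $\mathfrak d$ the norm extends to a homomorphism $\mathcal T\to\underline{\Aut}(E)$ that is trivial on the fibres at the $p_i$. The group $\mathcal T$ fixes $\phi$ and acts trivially on $\mathfrak c$, because it does so generically. Twisting $(E,\phi)$ by $\mathcal T$-torsors gives a morphism
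$$o:\widetilde J=\Lambda\otimes\Jac_{\mathfrak m}(\Sigma)\longrightarrow T^*\Yc.$$
Here $\Jac_{\mathfrak m}(\Sigma)$ parametrizes line bundles of degree zero trivialized along $\mathfrak m$.

Twisting does not change the sheaf $\mathfrak c$. So every point in the image of $o$ has an automorphism group of dimension $a$. Since $\widetilde J$ is irreducible and $o^{-1}(\mathcal X)$ is open and nonempty, the image lies in the closure of $\mathcal X$. By \eqref{eq:X}, it lies in $\mathcal X$. We now regard $o$ as a map to $\Mc$. At every point its differential is the same map
$$\Lie\widetilde J=H^1(\Sigma,\mathfrak z\otimes\Oc(-\mathfrak m))\longrightarrow H^1(C,\mathfrak c),$$
followed by the inclusion of $H^1(\mathfrak c)$ in the tangent space. Hence $\ker do$ is constant and the image of $do$ is everywhere isotropic.

\smallskip
\emph{Step 4: descent to an abelian variety.}
Let $J=\Lambda\otimes\Jac(\Sigma)$, and let $\bar u\in\Lie J$ denote the image of $u\in\Lie\widetilde J$. By \eqref{eq:pairing} and Step 1, at the origin we have
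$$\omega(do(u),w)=\langle\bar u,\beta(w)\rangle=|W|^{-1}\langle d\Nm(\bar u),\beta(w)\rangle,$$
where the brackets denote Serre duality on $\Sigma$. This has two consequences.

First, the orthogonal of the image of $do$ is $\ker\beta$, which is isotropic by Step 2. So the image is Lagrangian at the origin, and then everywhere by Step 3.

Second, $do(u)=0$ whenever $d\Nm(\bar u)=0$. In particular $do$ factors through $\Lie J$. (A similar use of the symplectic form to control the affine part of a group of symmetries appears in \cite{Ngo}.)

The map $\widetilde J\to J$ has connected kernel, so it is surjective on period lattices. A splitting of the lattices gives a section $\varsigma:J\to\widetilde J$ of real Lie groups. Put $j=o\circ\varsigma$. Its differential is the map induced by $do$ on $\Lie J$, which is complex linear. So $j$ is holomorphic and satisfies (1). The kernel of $dj$ is constant and contains $\ker d\Nm$.

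\smallskip
\emph{Step 5: the Chern class.}
The bundle $\mathfrak a$ pulls back to the trivial bundle with fibre $H^0(\mathfrak c)$ on $\widetilde J$. The line bundles $\Lc_\chi$ of Appendix \ref{app:unif} also become trivial, by the choice of $\mathfrak d$. Since $K_\Yc^{-1}=\Det$, equations \eqref{eq:N} and \eqref{eq:pic} give
$$c_1(o^*\Nc)=\frac{\ell+\hv}{\hv}\,c_1(o^*\Det).$$
Let $\mathbf V$ be the family of adjoint bundles on $\widetilde J\times C$. Its determinant is pulled back from $C$. By Grothendieck--Riemann--Roch,
$$c_1(o^*\Det)=-\int_C\operatorname{ch}_2(\mathbf V)=-\frac1{|W|}\int_\Sigma\operatorname{ch}_2(\nu^*\mathbf V).$$
Let $V_\rho\subset\nu^*\ad E$ be the subbundles that extend the weight spaces of $T_\phi$. For large $\mathfrak d$, the group $\mathcal T$ acts trivially on the torsion sheaf $\nu^*\ad E/\bigoplus V_\rho$. Then $\nu^*\mathbf V$ is an extension of a sheaf pulled back from $\Sigma$ by $\bigoplus V_\rho\otimes\mathcal U_\rho$. Here $\mathcal U_\rho$ is the pullback of a normalized Poincar\'e bundle by $\rho\circ\Nm:\widetilde J\to\Jac(\Sigma)$.

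The Chern class $\gamma$ of that Poincar\'e bundle lies in $H^1\otimes H^1$. Moreover $\frac12\int_\Sigma\gamma^2=-\theta$, where $\theta$ is the principal polarization \cite[VIII.2]{ACGH}. So (3) holds with
$$\Theta=\frac1{\hv|W|}\sum_\rho\rk(V_\rho)\,(\rho\circ\Nm)^*\theta.$$
The weights $\rho$ span $\mathfrak z^*$, so the null space of $\Theta$ is $\ker d\Nm$. This completes the proof of (2).
\end{proof}

\begin{corollary}\label{cor:constant}
Let $\ell\neq-\hv$. If $f$ is a regular function on $\Mc$ and $X_f$ lifts to $\Nc$, then $f$ is constant.
\end{corollary}

\begin{proof}
Take $x$ and $j$ as in Proposition \ref{prop:orbit}. The function $f\circ j$ is constant, because $J$ is compact. So $X_f$ is orthogonal to the image of $dj$, and by (1) it lies in that image. By (2) the image is a trivial vector bundle on $J$, with fibre a quotient of $\Lie J$. Hence $X_f\circ j=dj(u)$ for an invariant vector field $u$.

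The lift of $X_f$ pulls back to a lift of $u$ to $j^*\Nc$. Therefore the contraction of $u$ with $c_1(j^*\Nc)$ vanishes in $H^1(J,\Oc)$. By (3), $u$ lies in the null space of $\Theta$. By (2), $X_f(x)=0$. The points $x$ are dense, so $df=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $D\neq0$ have order $m$ and symbol $f$ on $\Yc^\circ$. By Proposition \ref{prop:extend} and Corollary \ref{cor:constant}, $f$ is constant. It is also nonzero and homogeneous of degree $m$. Hence $m=0$ and $D=f$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We return to a family over $S$. Until Section \ref{sec:end}, $\Lc$ is any line bundle of level $\ell\neq-\hv$ on $\Bun$. We shrink $S$ so that \eqref{eq:pic} holds.

\subsection{Two infinitesimal actions}

Let $\widetilde{\Yc}\to\Bun$ be the $\Pc$-torsor of trivializations on the formal discs at the $p_i$. By formal gluing, it also parametrizes torsors on $\mathcal C^\circ$ with trivializations on the punctured discs. The trivial torsor gives a section $e:S\to\widetilde\Yc$. We fix a trivialization of $e^*\Lc$.

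The group $L$ acts on $\widetilde\Yc$ on the right, by changing the trivializations. So each $X\in\mathfrak l_S$ defines a vector field $R_X$.

Let $\tilde v=v+l$ be as in \eqref{eq:lift}. It is an infinitesimal automorphism of $S$, of the cover $\widehat{\mathcal C}^\circ\to\mathcal C^\circ$ and of the punctured discs. By transport of structure, it defines a vector field $\mathbf v$ on $\widetilde\Yc$ over $v$. This vector field is tangent to $e$ and satisfies $[\mathbf v,R_X]=R_{\tilde v(X)}$.

\begin{lemma}\label{lem:actions}
The $R_X$ lift to a smooth action of $\gh_S$, of level $\ell$, on the pullback of $\Lc$ to $\widetilde\Yc$. The vector field $\mathbf v$ has a lift such that
\begin{equation}\label{eq:v}
[\mathbf v,X]=\tilde v(X),\qquad(\mathbf v\sigma)|_e=v(\sigma|_e)
\end{equation}
for $X\in\gh_S$ and local sections $\sigma$. If $\pi_*\Lc\neq0$, the isomorphism $\Psi$ of Proposition \ref{prop:unif} satisfies
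\begin{equation}\label{eq:Psi}
\Psi(\sigma)(u\,w_{\vec\lambda})=(u\sigma)|_e,\qquad\sigma\in\pi_*\Lc,\quad u\in U(\gh).
\end{equation}
\end{lemma}

\begin{proof}
Consider $\Det$ first, using the construction of \cite{BSch}. On $\widetilde\Yc$, the cohomology of $\ad E$ is computed by the complex $\Gamma(\mathcal C^\circ,\ad E)\to\mathfrak l_S/\mathfrak p_S$. Applying an element of $L$, or the automorphism $1+\epsilon\tilde v$, amounts to replacing $\mathfrak p_S$ by another lattice. This multiplies $\Det$ by the relative determinant of the two lattices, which does not depend on $E$.

Trivializing these relative determinants gives lifts of $R_X$ and $\mathbf v$. They are canonical modulo $\Oc_S$, and the construction respects composition, hence commutators. The resulting central extension of $\mathfrak l$ is $\gh$ at level $2\hv$, the level of $\Det$.

On $\widetilde\Yc$ the bundle $\Lc_\chi$ is trivial, so $\Lc^{2\hv}\cong\Det^\ell$ there. Lifting a vector field to a line bundle is equivalent to lifting it to a nonzero power. This gives the lifts to $\Lc$, at level $\ell$. Each local section is invariant under a congruence subgroup of $\Pc$, so the action is smooth. On $\mathfrak p$ it differs from the action given by descent only by a constant character.

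The difference $[\mathbf v,X]-\tilde v(X)$ lies in $\Oc_S$ and vanishes on the centre. Both terms are derivations in $X$, so the difference vanishes on commutators. Since $\mathfrak l_S$ is perfect, it is zero. Adding a function on $S$ to the lift of $\mathbf v$ gives the second identity in \eqref{eq:v}.

Finally, pull back by the orbit map $L\times S\to\widetilde\Yc$ of $e$. Then $\Det$ becomes the line bundle of the determinant central extension of $L$, and our action becomes right translation. Characters of $\Pc$, tensor products and roots preserve this description, so it holds for $\Lc$. Under the Borel--Weil isomorphism, $\sigma$ becomes the function $g\mapsto\Psi(\sigma)(g\,w_{\vec\lambda})$ on the central extension. Differentiating at the identity gives \eqref{eq:Psi}.
\end{proof}

\subsection{The heat operator from the Sugawara tensor}

\begin{proposition}\label{prop:exist}
The operator $H_v=\mathbf v+T[l]$ descends to a heat operator over $v$ on $\Bun$, with symbol \eqref{eq:symbol}. For $u\in U(\gh)$ and a section $\sigma$ defined near $e$,
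\begin{equation}\label{eq:flat}
(uH_v\sigma)|_e=v\big((u\sigma)|_e\big)+\big(T[l]\,u\sigma\big)|_e.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:sug} and \eqref{eq:v}, we have $[H_v,X]=\tilde v(X)-l(X)=v(X)$. So $H_v$ commutes with $\gh$. Evaluating $uH_v\sigma=H_vu\sigma$ at $e$ gives \eqref{eq:flat}.

In particular $H_v$ commutes with $\mathfrak p$, and hence with the connected group $\Pc$. Over a quasi-compact open substack of $\Bun$, the quotient $Y_N$ of $\widetilde\Yc$ by a deep congruence subgroup $\Pc_N$ is a smooth algebraic space. The operator $H_v$ preserves $\Pc_N$-invariant sections, so it acts on $\Lc$ over $Y_N$.

Because of the normal ordering, only finitely many terms of $T[l]$ act nontrivially on such sections. Each term is a product of at most two $\Oc_S$-linear first order operators. So $H_v$ is a $\Pc/\Pc_N$-invariant heat operator over $v$ on $Y_N$. These operators are compatible as $N$ and the open substack grow. They therefore define a heat operator on $\Bun$.

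A Higgs field $\phi$ pairs with $R_X$ to give $\sum_i\Res_{z_i=0}\kappa(\phi,X)$. Write $\phi=\varphi\,dz/z$ near $p_i$. By \eqref{eq:sug}, $2(\ell+\hv)$ times the symbol of $\mathsf L_k$ at $\phi$ is
$$\sum_a\Res\kappa(\varphi,J_a)\frac{dz}z\cdot\Res\kappa(z^k\varphi,J^a)\frac{dz}z=\Res z^k\kappa(\varphi,\varphi)\frac{dz}z.$$
The right side is the residue of the contraction of $\kappa(\phi,\phi)$ with $z^{k+1}\partial_z$. Multiplying by $l_{i,k}$ and summing gives \eqref{eq:symbol}.
\end{proof}

\begin{lemma}\label{lem:vertical}
Suppose that $\Lc$ has a nonzero section $\sigma$ on an open substack that maps onto $S$. Then every operator $D$ on $\Bun$ lying over the zero vector field is a function on $S$.
\end{lemma}

\begin{proof}
Let $\Yc^\circ\subset\Bun$ be the open substack where the automorphism groups have minimal dimension, and let $S^\circ$ be its image. Over $\Yc^\circ$ the sheaves $\Dc_{U/S}/\Dc_{U/S}A$ are locally free. By Theorem \ref{thm:rigid}, $D$ is constant on each fibre of $\Yc^\circ\to S^\circ$. Hence it agrees on $\Yc^\circ$ with a function $f$ on $S^\circ$. For every $N$, the section $f^N\sigma=D^N\sigma$ is regular. Since $\pi$ is smooth, $f$ has no pole on $S$.
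\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

Assume that $\pi_*\Lc\neq0$, so that $\ell\geq0$. If $D$ lies over $v$, then $D-H_v$ lies over zero. So Lemma \ref{lem:vertical} proves (3).

In particular, modulo $\Oc_S$, the operator $H_v$ is independent of all choices, and the local constructions glue. The lemma also applies to
$$H_{fv+v'}-fH_v-H_{v'}\qquad\text{and}\qquad[H_v,H_{v'}]-H_{[v,v']}.$$
So $H$ is a flat projective heat operator. It is the only one by (3), and its symbol is given by Proposition \ref{prop:exist}. This proves (1).

The vectors $u\,w_{\vec\lambda}$ span $\mathcal H_{\vec\lambda}$. By \eqref{eq:Psi}, \eqref{eq:flat} and \eqref{eq:wzw}, we have $\Psi(H_v\sigma)=\nabla_v\Psi(\sigma)$. This proves (2). \qed

\section{Moduli spaces and the KZ equation}\label{sec:applications}

\subsection{Restriction to large open substacks}

We need a dimension count on a single curve, of the kind used in \cite[\S2.10]{BD}.

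\begin{lemma}\label{lem:codim}
Assume \eqref{eq:range}. The stack of pairs $(E,\xi)$ with $0\neq\xi\in H^0(C,\ad E)$ has dimension at most $\dim\Bun-2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Galois group of $X\to C$. For an equivariant bundle $V$ on $X$, let $\chi(V)$ be the Euler characteristic of its invariant direct image. Let $\delta(V)$ be the sum, over the branch points, of the codimension of the inertia invariants in a fibre above the point. Riemann--Roch gives
\begin{equation}\label{eq:RR}
-\chi(V)-\chi(V^*)=2(g-1)\rk V+\delta(V).
\end{equation}
Also $\dim\Bun=-\chi(\ad E_X)$.

The invariant polynomials of $\xi$ are constant. So its semisimple part $\xi_s$ is a regular section of $\ad E_X$ with constant conjugacy class, and $\xi$ lies generically in a single adjoint orbit $O\neq0$. We first fix $O$.

The centralizer $M$ of $\xi_s$ is an orthogonal direct summand of $\ad E_X$. Let $M_j\subset M$ be the equivariant subbundles that extend the decreasing Jacobson--Morozov filtration of the nilpotent part $\xi_n$. The graded pieces $\gr_j$ and $\gr_{-j}$ are dual. The map $\ad\xi_n:\gr_{-1}\to\gr_1$ is generically bijective, so $\chi(\gr_1)\geq\chi(\gr_{-1})$.

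Consider a reduced irreducible family of pairs with orbit $O$. On a dense open subset, $\xi_s$ and $M_0$ define a family of reductions of the structure group, and $\xi_n$ is a section of $M_2$. So the tangent vectors of the family come from the invariant part of $\mathbb H^1$ of the complex $\ad\xi_n:M_0\to M_2$. The invariant part of its $\mathbb H^0$ is $\Lie\Aut(E,\xi)$. Its $\mathbb H^2$ vanishes, because the map is generically surjective. Thus the pairs with orbit $O$ have dimension at most $-\chi(\gr_0)-\chi(\gr_1)$.

Put $V=M^\perp\oplus\bigoplus_{j\neq0}\gr_j$. It is self-dual, and $\rk V-\rk\gr_1=\dim O$. By \eqref{eq:RR}, $\dim\Bun$ exceeds the preceding bound by
$$-\chi(V)+\chi(\gr_1)\geq(g-1)\dim O+\tfrac12\big(\delta(V)-\delta(\gr_1)\big).$$
Above a point where $\Gc$ is not reductive, a generator $\gamma$ of inertia acts nontrivially on the fibre $\g$. The subalgebra generated by $(\gamma-1)\g$ is a nonzero ideal, so it is $\g$. Hence $(\gamma-1)\g$ is not contained in the fibre of $M_0$, which is a proper subalgebra. Therefore $\delta(V)-\delta(\gr_1)\geq\delta(\ad E_X/M_0)\geq b$.

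The orbits fall into finitely many families. The number $r$ of parameters in a family is the dimension of the centre of the Levi subalgebra centralizing $\xi_s$. It satisfies $2r\leq\dim O$ and $r+\dim O\leq\dim G$. Dimensions are integers, so it suffices to check that
$$(g-1)\dim O-r+b/2>1.$$
This holds in each case of \eqref{eq:range}, because $\dim O\geq2$, with equality only for $G=\mathrm{SL}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $\mathcal U$ be the open substack. Sections of $\Lc$ on $\mathcal U$ extend to $\Bun$, and $H$ restricts to $\mathcal U$. By the proof of Lemma \ref{lem:vertical}, it remains to prove Theorem \ref{thm:rigid} for a fibre of $\mathcal U$. So let $S$ be a point and put $d=\dim\Bun$.

Lemma \ref{lem:codim} shows that the general torsor has finitely many automorphisms, so $\dim\Mc=2d$. Since $h^1(\ad E)=h^0(\ad E)+d$, it also shows that the part of $T^*\Bun$ over the complement of $\Yc^\circ$ has dimension at most $2d-2$. Hence the complement of $T^*(\mathcal U\cap\Yc^\circ)$ in $\Mc$ has codimension at least two.

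For an operator $D$ on $\mathcal U$, the symbol $f$ and the lift $\widetilde X_D$ therefore extend to $\Mc$ by Hartogs' theorem. Corollary \ref{cor:constant} shows, as before, that $D$ is constant.
\end{proof}

\begin{remark}\label{rem:sharp}
Consider quasi-parabolic $\mathrm{SL}_2$-bundles on $\mathbb P^1$ with four marked points. The decomposable ones have codimension two. The indecomposable ones form a $\mu_2$-gerbe over a projective line with four doubled points \cite{AL}. The vector fields of $\mathbb P^1$ are nonconstant operators on the trivial line bundle over this open substack. So Theorem \ref{thm:open} fails here, although Theorem \ref{thm:main} holds.
\end{remark}

\subsection{The KZ connection}

Let $S$ be the configuration space of $n$ points in $\C\subset\mathbb P^1$. Let $\Gamma=1$, and let $\Bun$ be the stack of $G$-bundles with Borel reductions at the marked points. Let $\Lc$ be the line bundle with integer level $\ell\neq-\hv$ and dominant weights $\lambda_i$ of $G$. We impose no relation between $\ell$ and the $\lambda_i$.

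On the open substack where the $G$-bundle is trivial, the sections of $\Lc$ form the trivial bundle $\mathbb A_{\vec\lambda}$ on $S$ with fibre $\operatorname{Hom}_\g(\bigotimes V_{\lambda_i},\C)$. The following extends the construction in \cite[\S7]{BMW2} and adds uniqueness.

\begin{corollary}\label{cor:KZ}
Let $D$ be any differential operator on $\Lc$ over $\Bun$ that lies over a vector field $v$. Up to a function on $S$, it acts on $\mathbb A_{\vec\lambda}$ as the covariant derivative along $v$ of the KZ connection with parameter $\ell+\hv$. Such operators exist locally on $S$.
\end{corollary}

\begin{proof}
Existence is Proposition \ref{prop:exist}. We may assume that $\mathbb A_{\vec\lambda}\neq0$, and then, by Lemma \ref{lem:vertical}, that $D=H_v$. A section $\sigma$ of $\mathbb A_{\vec\lambda}$ pulls back to a matrix coefficient of $\bigotimes V_{\lambda_i}$ on $\prod G(\C[[t_i]])$. So $u\mapsto(u\sigma)|_e$ defines a functional on the tensor product of the Weyl modules induced from the $V_{\lambda_i}$. It extends the given invariant tensor. It is $\g_{\rm out}$-invariant, because $\g_{\rm out}$ is perfect and fixes $e$. By \eqref{eq:flat}, $H_v$ acts on these functionals by \eqref{eq:wzw}. For Weyl modules on $\mathbb P^1$ this is projectively the KZ connection \cite[Chapter 13]{FBZ}.
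\end{proof}

\appendix

\section{Moduli stacks of parahoric torsors}\label{app:torsors}

With the notation of Section \ref{sec:blocks}, choose parahoric subgroups $\Pc_i\subset L_i$. Put $\Pc=\prod\Pc_i$ and $\mathfrak p=\Lie\Pc$. On $\mathcal C^\circ$, take the $\Gamma$-invariants of the Weil restriction of $G$ from $\widehat{\mathcal C}^\circ$. Glue this to the Bruhat--Tits group schemes of the $\Pc_i$ on the formal discs. A \emph{family of parahoric group schemes} is a group scheme $\Gc$ that has this form \'etale locally on $S$.

Every generically simple and simply connected parahoric group scheme on a curve arises in this way \cite[Proposition 6.1.5]{DH1}. Parabolic $G$-bundles correspond to $\Gamma=1$ and $\Pc_i\subset G(\C[[t_i]])$. The stack $\Bun$ is smooth over $S$ with connected fibres \cite{Hei}. The tangent complex of a fibre at $E$ is $R\Gamma(C,\ad E)[1]$.

We recall the equivariant description on a single curve \cite{BS,DH1}. Conjugating $\Pc_i$ does not change the stack. So we may assume that
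$$\Pc_i=L_i\cap t_i^{-x_i}\,G(\C[[t_i^{1/N}]])\,t_i^{x_i},$$
where $Nx_i$ is a cocharacter of $G^{\Gamma_i}$. Choose a connected Galois cover $X\to C$, with group $\Delta$, that factors through $\widehat C$ and on which $t_i^{1/N}$ exists formally above $p_i$. Additional branch points are allowed.

Modifying the constant group scheme on $X$ by the $t_i^{x_i}$ gives an equivariant reductive group scheme whose invariant direct image is $\Gc$. Thus a $\Gc$-torsor $E$ determines a $G$-bundle $E_X$ on $X$, and $\Delta$ acts on $\ad E_X$ with invariant direct image $\ad E$. By Serre duality,
$$H^1(C,\ad E)^*=H^0(X,\ad E_X\otimes K_X)^\Delta.$$
For $\phi$ in this space, $\kappa(\phi,\phi)$ descends to a quadratic differential on $C$ with at most simple poles at the $p_i$.

\section{Line bundles and uniformization}\label{app:unif}

Put $\mathcal Q=L/\Pc$ and $\Det=\det R\Gamma(C,\ad E)^{-1}$. A character $\chi$ of $\Pc$ defines a line bundle $\Lc_\chi$ on $\Bun$, which depends only on the fibres of the torsor at the $p_i$. For a single curve we use the following results.
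\begin{enumerate}
\item The map $\mathcal Q\to\Bun$ is surjective \cite[Theorem 4]{Hei}. The ind-scheme $\mathcal Q$ is reduced, and it is a product of Kac--Moody flag varieties \cite{PR1}.
\item A line bundle $\Lc$ on $\Bun$ pulls back to the line bundle on $\mathcal Q$ of a tuple $\vec\lambda$ of affine weights. They all have the same level $\ell$ \cite[Proposition 4.1]{Zhu}, called the \emph{level} of $\Lc$. The line bundles of level zero are the $\Lc_\chi$ \cite[Theorem 3]{Hei}. The level of $\Det$ is $2\hv$ \cite[Lemma 4.14]{FHLR}.
\item The space $H^0(\mathcal Q,\Lc)$ is $\mathcal H_{\vec\lambda}^*$ if $\vec\lambda$ is dominant, and is zero otherwise \cite{Kum,Mat}. We write $w_{\vec\lambda}\in\mathcal H_{\vec\lambda}$ for evaluation at the base point. Pullback identifies $H^0(\Bun,\Lc)$ with the $\g_{\rm out}$-invariants in $\mathcal H_{\vec\lambda}^*$ \cite[\S4.2]{DH2}.
\end{enumerate}
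The relative statements follow from these.

\begin{proposition}\label{prop:unif}
Let $\Lc$ be a line bundle of level $\ell$ on $\Bun\to S$. Locally on $S$, there is a character $\chi$ such that
\begin{equation}\label{eq:pic}
\Lc^{2\hv}\cong\Det^\ell\otimes\Lc_\chi.
\end{equation}
If $\pi_*\Lc\neq0$, then $\vec\lambda$ is dominant, and locally on $S$ pullback to $\mathcal Q\times S$ gives an isomorphism $\Psi:\pi_*\Lc\to\mathcal V^\dagger_{\vec\lambda}$.
\end{proposition}

\begin{proof}
The Schubert varieties of $\mathcal Q$ have $H^1(\Oc)=0$. So, locally on $S$, a line bundle on $\mathcal Q\times S$ is pulled back from $\mathcal Q$.

We claim that a section of $\Lc$ on $\mathcal Q\times S$ descends to $\Bun$ if it descends on every fibre. Each $\mathfrak l_i$ is a quasi-split simple Lie algebra over $\C((z_i))$, so it is spanned by nilpotent elements. Given $g\in L$ and a point of $S$, choose nilpotent $X_1,\dots,X_N$ that span the tangent space of the fibre at the corresponding torsor. The map $\mathbb A^N\times S\to\Bun$ defined by $g\prod\exp(a_jX_j)$ is smooth there.

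Thus $\Bun$ has a smooth atlas $U$ that lifts to $\mathcal Q\times S$. The scheme $U\times_{\Bun}U$ is reduced, so the descent condition can be checked at closed points. The descended section pulls back to the original one because $\mathcal Q\times S$ is reduced. This proves the claim.

The claim and (3) give the isomorphism $\Psi$. By (2), we can choose $\chi$ so that $\Lc^{2\hv}\otimes\Det^{-\ell}\otimes\Lc_\chi^{-1}$ is trivial on $\mathcal Q\times S$. By (3), its constant section descends on each fibre. The claim then gives \eqref{eq:pic}.
\end{proof}

\end{document}
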